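\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\PG}{{\rm PG}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\rr}{\mathbf r}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}

\title{Mutually orthogonal line-parallelisms of $\PG(n,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two line-parallelisms of $\PG(n,q)$ are orthogonal if a spread of one never shares two lines with a spread of the other. The examples known so far appear to be confined to a few small spaces. Using the coloring function that Heering and Taranchuk attach to a crooked function, we give an explicit orthogonal pair in $\PG(n,2)$ for every $n\geq 5$ coprime to $6$. We then prove that, for every prime power $q$ and every $d\geq 2$, the space $\PG(n,q)$ has $d$ mutually orthogonal line-parallelisms for all sufficiently large odd $n$.
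\end{abstract}

\noindent\textbf{Keywords:} Line-parallelisms, Orthogonal resolutions, Kirkman squares, Crooked functions\\
\textbf{MSC (2020):} 51E23, 05B15, 05B25, 11T06

\section{Introduction}

A \emph{spread} of the projective space $\PG(n,q)$ is a set of lines covering each point once, and a \emph{parallelism} is a set of spreads containing each line once. Neither exists unless $n$ is odd. Two parallelisms are \emph{orthogonal} if every spread of the first has at most one line in common with every spread of the second. Equivalently, the lines can be placed in a square array, at most one to a cell, so that the rows form one parallelism and the columns form the other. This paper is about the question of which projective spaces have orthogonal parallelisms, and how many.

The condition is a tight one. For large $n$ the lines fill a proportion of about $q/(q+1)$ of the cells, so two parallelisms chosen without regard to each other should be expected to violate it very often. We first review earlier work, and then state our results for $q=2$ and for general $q$.

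\subsection{Parallelisms and orthogonal resolutions}

Parallelisms of $\PG(n,2)$ were constructed for all odd $n$ by Zaitsev, Zinoviev and Semakov \cite{ZZS} and by Baker \cite{Baker}. Denniston \cite{Denniston} treated $\PG(3,q)$, and Beutelspacher \cite{Beutelspacher} proved that $\PG(2^k-1,q)$ has a parallelism for all $q$ and all $k\geq2$. Xu and Feng \cite{XuFeng} gave a recursion which covers all odd $n$ when $q\in\{3,4,8,16\}$.

Orthogonality makes sense for the resolutions of any block design, and it is well understood when only the parameters of the design are prescribed. Colbourn, Lamken, Ling and Mills \cite{CLLM} determined the orders of doubly resolvable Steiner triple systems up to a short list of open cases. Lamken \cite{Lamken} proved an asymptotic existence theorem for designs with any fixed number of mutually orthogonal resolutions. In these results the design is built together with its resolutions, so they do not apply to a given geometry. For affine spaces there are constructions of Fuji-Hara and Vanstone \cite{FV}.

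For projective spaces, Stinson and Vanstone \cite{SV} found orthogonal parallelisms of $\PG(5,2)$ in 1986. The recent survey in \cite[Section 1.3]{HT} still lists orthogonality only among the sporadic results, obtained mainly by computer. We know of no earlier infinite family of orthogonal pairs, for any $q$.

\subsection{Orthogonal parallelisms of $\PG(n,2)$}

Heering and Taranchuk \cite{HT} partition the Hamming code into additive translates of a Preparata-like code, and they describe the resulting parallelisms by a formula. Take $\F_{2^n}\times\F_2$ as the vector space underlying $\PG(n,2)$. For a function $f$ on $\F_{2^n}$, give the line through $(x,x_1)$ and $(y,y_1)$ the color
\begin{equation}\label{E: cf}
c_f=f(x+y)+f(x)+f(y)+f(x_1y+y_1x).
\end{equation}
They prove that if $f$ is crooked, then the colors are the elements of $\F_{2^n}^*$ and the color classes form a parallelism $\Pi_f$. The only crooked functions we need are the Gold functions $x^{2^t+1}$ with $n$ odd and $\gcd(n,t)=1$. See \cite{HKT} for an extension of the formula to subspaces of higher dimension.

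With such a formula at hand, orthogonality asks whether a line can be computed from two of its colors. This leads to our first result.

\begin{thm}\label{T: binary}
Let $n\geq5$ be coprime to $6$, and let $f(x)=x^3$ and $g(x)=x^9$ on $\F_{2^n}$. Then $\Pi_f$ and $\Pi_g$ are orthogonal parallelisms of $\PG(n,2)$.
\end{thm}

The use of two Gold functions at once is modelled on the description of the Goethals codes by Baker, van Lint and Wilson \cite{BVW}.

\subsection{Orthogonal parallelisms of $\PG(n,q)$}

Our main result settles the existence question, for each $q$ and each number of parallelisms, in all but finitely many dimensions.

\begin{thm}\label{T: main}
For every prime power $q$ and every integer $d\geq2$ there is an $n_0$ such that $\PG(n,q)$ has $d$ mutually orthogonal parallelisms for all odd $n\geq n_0$.
\end{thm}

There is no small example from which to start an induction, so we start from parallelisms which are not orthogonal and improve them. A \emph{collision} of $\Pi_1,\dots,\Pi_d$ consists of two indices $i<j$ and two distinct lines which lie in a common spread of $\Pi_i$ and in a common spread of $\Pi_j$.

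\begin{thm}\label{T: extension}
For every $q$ and $d\geq2$ there are a power of two $e\geq2$ and an integer $w_0$ with the following property. Let $w\geq w_0$ be even, and let $N$ be a multiple of $e$ which is sufficiently large in terms of $q$, $d$ and $w$. If $\PG(N-1,q)$ has $d$ parallelisms with $z$ collisions, then $\PG(N+w-1,q)$ has $d$ parallelisms with at most $\max(z-1,0)$ collisions.
\end{thm}

The proof shares two features with \cite{HT}. Color classes are assembled from additive translates of a single set. Also, a subspace is singled out, and at each of its points the lines leaving the subspace receive exactly the colors that the lines inside it miss. In \cite{HT} this subspace is a hyperplane and the crooked function makes the two sets of colors fit. Here it has large codimension, and the fit comes from several other tools. Replacing a regulus by its opposite goes back to the constructions in \cite{Beutelspacher,Denniston}, and the recursion in \cite{XuFeng} also extends a parallelism of a subspace. Lemma \ref{L: families} is a cyclotomic argument in the manner of Wilson \cite{Wilson72}. The passage from weights to colorings in Section \ref{S: lifts} adapts the block spreading method of Wilson \cite{Wilson74} and Blanchard \cite{Blanchard}.

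Section \ref{S: prelim} fixes notation and contains two lemmas on finite fields. Theorem \ref{T: binary} is proved in Section \ref{S: binary}. In Section \ref{S: lifts} we color almost all lines disjoint from a given subspace. In Section \ref{S: construction} we color the remaining lines and prove Theorems \ref{T: extension} and \ref{T: main}.

\section{Preliminaries}\label{S: prelim}

\subsection{Lifts and layers}

Dimensions are vector space dimensions, over $\F_q$ unless another field is named. We put $[k]=(q^k-1)/(q-1)$. A space of dimension $k$ has $[k]$ points, each on $[k-1]$ lines, so its parallelisms have $[k-1]$ spreads.

Let $V=W\oplus L$. For $x\in W\setminus\{0\}$ and $y\in L$, the point $\langle x+y\rangle$ lies \emph{over} $\langle x\rangle$. A line of $V$ meeting $L$ in exactly one point is a \emph{tangent}. Its other points lie over a single point of $W$. A line disjoint from $L$ projects onto a line $\ell$ of $W$, and is called a \emph{lift} of $\ell$. Once an ordered basis $(g,g')$ of $\ell$ is fixed, we identify the lift $\langle g+a,g'+b\rangle$ with $(a,b)\in L^2$. Its points are
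$$
\langle sg+tg'+sa+tb\rangle,\qquad (s:t)\in\PG(1,q).
$$
A \emph{layer} over $\ell$ is a set of $|L|$ pairwise disjoint lifts of $\ell$. It covers each point over $\ell$ once. If $M$ is a linear map with no eigenvalue in $\F_q$, then distinct lifts with the same value of $b-Ma$ are disjoint. In particular, for such a map on $L$, the additive translates of its graph partition the lifts of $\ell$ into layers.

\subsection{Two lemmas on finite fields}

Fix $q$ and $d\geq2$. Choose $\omega\in\F_{q^2}\setminus\F_q$, a finite field $K\supseteq\F_{q^2}$, and distinct elements $\theta_1,\dots,\theta_d$ of $K$ outside $\F_q\cup\{\omega\}$. Choose an extension $F=K(\eta)$ of degree greater than $q+d$. We take all degrees to be powers of two, and put
$$
e=[F:\F_q],\qquad Q=|F|,\qquad H=Q^3.
$$
Note that $Q\geq(q+d+1)^5$.

\begin{lem}\label{L: switch}
There is an $\F_q$-linear map $M:F\to F$ such that $\ker(M-\omega)=\F_q$ and $M-\theta$ is invertible for each $\theta\in\Theta:=\F_q\cup\{\theta_1,\dots,\theta_d\}$.
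\end{lem}

\begin{proof}
The elements $(\eta-\omega)/(\eta-\theta)$ with $\theta\in\Theta\cup\{\omega\}$ are linearly independent over $K$, since otherwise $\eta$ would be a root of a nonzero polynomial over $K$ of degree at most $q+d$. So there is an $\F_q$-linear map $\lambda:F\to\F_q$ with $\lambda(1)=1$ which vanishes on those with $\theta\in\Theta$. Put $M(a)=\eta a-(\eta-\omega)\lambda(a)$. The equation $M(a)=\theta a$ says that $a=\lambda(a)(\eta-\omega)/(\eta-\theta)$. For $\theta=\omega$ its solution set is $\F_q$. For $\theta\in\Theta$, applying $\lambda$ gives $\lambda(a)=0$, and hence $a=0$.
\end{proof}

A \emph{family} in a space $W$ of dimension $w$ is a set $\FF$ of $[w]$ lines, each with an ordered basis $(g,g')$, together with a partition of $\FF$ into $q+1$ spreads, such that for every $(s:t)\in\PG(1,q)$ the points $\langle sg+tg'\rangle$ run once through all points of $W$.

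\begin{lem}\label{L: families}
For every $k$ and all sufficiently large even $w$, a space of dimension $w$ contains $k$ families, no two of which have a line in common.
\end{lem}

\begin{proof}
Take $W=\F_{q^w}$. As $q+1$ divides $[w]$, there is a multiplicative character $\chi$ of order $q+1$ which is trivial on $\F_q^*$. Call $\alpha\in W\setminus\F_{q^2}$ \emph{good} if $\chi$ takes distinct values on the $q+1$ points of $\langle1,\alpha\rangle$. Weil's theorem \cite[Theorem 5.41]{LN} gives $|\sum_\alpha\chi(f(\alpha))|\leq(q-1)q^{w/2}$ for each monic polynomial $f$ which has at most $q$ distinct roots and is not a $(q+1)$-th power. By orthogonality of characters, each prescribed list of values $(\chi(\alpha+s))_{s\in\F_q}$ therefore occurs for $q^w/(q+1)^q+O_q(q^{w/2})$ elements $\alpha$. So the number of good elements tends to infinity with $w$.

For good $\alpha$, take the lines with bases $(g,g\alpha)$, where $g$ runs through representatives of the points. They are distinct, because $\beta\langle1,\alpha\rangle=\langle1,\alpha\rangle$ with $\beta\notin\F_q$ would force $\langle1,\alpha\rangle=\F_{q^2}$. The $[w]/(q+1)$ lines with a given value of $\chi(g)$ are pairwise disjoint, so they form a spread. Multiplication by $s+t\alpha$ permutes the points. Hence these lines form a family. Its line set is an orbit of $\F_{q^w}^*$, and a given orbit arises from at most $q^4$ elements $\alpha$.
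\end{proof}

\section{An orthogonal pair from crooked functions}\label{S: binary}

\noindent\textbf{Theorem \ref{T: binary}.} \emph{Let $n\geq5$ be coprime to $6$, and let $f(x)=x^3$ and $g(x)=x^9$ on $\F_{2^n}$. Then $\Pi_f$ and $\Pi_g$ are orthogonal parallelisms of $\PG(n,2)$.}

\begin{proof}
Both functions are crooked, so $\Pi_f$ and $\Pi_g$ are parallelisms by \cite{HT}. For a line, put $c=c_f\neq0$ and $J=1+c_g/c^3$. We show that $c$ and $J$ determine the line. Let $\Tr$ be the absolute trace. Since $n$ is odd, $\Tr(1)=1$ and cubing permutes $\F_{2^n}$.

\underline{Case 1:} The line has two points $(x,1)$ and $(y,1)$.\\
Put $X=x^3$ and $Y=y^3$. By \eqref{E: cf} we have $c=X+Y$ and $c_g=X^3+Y^3=c^3+cXY$. Thus $J=XY/c^2$, and $X/c$ and $Y/c$ are the roots of $T^2+T+J$. It follows that $\Tr(J)=0$ and that $(c,J)$ determines $\{x,y\}$.

\underline{Case 2:} The line consists of $(x,0)$, $(y,0)$ and $(x+y,0)$.\\
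Put $b=x^2+xy+y^2$. Now $c=xy(x+y)$, and
$$
c_g=x^8y+xy^8=c\,(x^6+x^5y+\dots+y^6)=c\,(b^3+c^2).
$$
Thus $J=b^3/c^2$. So $(c,J)$ determines $b$, and with it the roots $x$, $y$, $x+y$ of $T^3+bT+c$. With $s=(x/y)^2+x/y$ we have $J=(s+1)^3/s^2=s+1+s^{-1}+s^{-2}$. Since $\Tr(s)=0$, we get $\Tr(J)=1$.

The trace of $J$ tells the two cases apart, which completes the proof.
\end{proof}

\section{Coloring the lifts}\label{S: lifts}

From now on $V=W\oplus L$, where $W$ has even dimension $w$ and $L$ is a vector space over $F$. Let $\CC$ be a set of $R=H[w]/q$ elements, called \emph{palettes}, and let $P$ be an $F$-space with $|P|=|L|/H$. We use $\CC\times P$ as a set of colors, and we call $r$ the palette of the color $(r,p)$.

The next proposition colors the lifts of nearly all lines of $W$, while leaving some room for later use.

\begin{prop}\label{P: completion}
Fix $\Delta$. Let $w$ be sufficiently large, and let $\dim L$ be sufficiently large in terms of $w$. Let $\OO$ be a set of lines of $W$. For $1\leq i\leq d$ and $r\in\CC$ let $U_{i,r}$ be a set of points of $W$, and for $i<j$ let $G_{ij}\subseteq\CC^2$. Suppose that
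\begin{enumerate}[(a)]
\item each point is on at most $\Delta$ lines outside $\OO$, and each palette occurs in at most $\Delta$ pairs of each $G_{ij}$;
\item each $|U_{i,r}|$ is at most $\Delta$ and is divisible by $q+1$;
\item for each $i$ and each point $x$, the number of $r$ with $x\notin U_{i,r}$ is $H$ times the number of lines of $\OO$ through $x$.
\end{enumerate}
Then the lifts of the lines of $\OO$ have colorings $c_1,\dots,c_d$ with values in $\CC\times P$ such that
\begin{enumerate}[(i)]
\item the lifts with $c_i=(r,p)$ partition the set of points lying over the complement of $U_{i,r}$;
\item for $i<j$ the map $(c_i,c_j)$ is injective, and its pair of palettes never lies in $G_{ij}$.
\end{enumerate}
\end{prop}

In this section, implied constants depend only on $q$, $d$, $Q$ and $\Delta$. Put $\rho=[w-1]$, so that $R=H\rho+H/q$. By (a) and (c), each point lies in $O(1)$ of the sets $U_{i,r}$.

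\subsection{A fractional solution}

Let $\ell$ be a line of $W$ and $\rr=(r_1,\dots,r_d)\in\CC^d$. The pair $(\ell,\rr)$ is \emph{admissible} if $\ell\in\OO$, if $\ell$ misses every $U_{i,r_i}$, and if $(r_i,r_j)\notin G_{ij}$ for all $i<j$.

\begin{lem}\label{L: weights}
Under the hypotheses of Proposition \ref{P: completion}, there is a nonnegative function $\mu$ with values in $\Z[1/q]$, supported on the admissible pairs, such that
\begin{align}
\sum_{\rr}\mu(\ell,\rr)&=1&&\text{for all }\ell\in\OO,\label{E: line}\\
\sum_{\ell\ni x}\ \sum_{\rr:\,r_i=r}\mu(\ell,\rr)&=1/H&&\text{for all }x,i,r\text{ with }x\notin U_{i,r},\label{E: point}\\
\sum_{\ell}\ \sum_{\rr:\,r_i=r,\ r_j=r'}\mu(\ell,\rr)&\leq1/H^2&&\text{for all }i<j\text{ and all }r,r'.\label{E: cell}
\end{align}
\end{lem}

\begin{proof}
\underline{Step 1:} A real solution which is nearly constant.\\
For a real function $\mu$ on all pairs $(\ell,\rr)$, let $A\mu$ be the vector whose coordinates $v_\ell$ and $v_{x,i,r}$ are the left sides of \eqref{E: line} and \eqref{E: point}, taken for all lines $\ell$ and all triples $(x,i,r)$. Every such vector satisfies
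\begin{equation}\label{E: consistent}
\sum_{\ell\ni x}v_\ell=\sum_r v_{x,i,r}\qquad\text{for all $x$ and $i$.}
\end{equation}
Call a coordinate \emph{active} if $\ell\in\OO$, respectively $x\notin U_{i,r}$. Let $\EE$ be the space of vectors which satisfy \eqref{E: consistent} and vanish at the inactive coordinates. By (c), the right sides of \eqref{E: line} and \eqref{E: point} form a vector $v^*\in\EE$. All norms below are maximum norms.

For a function $u$ on the points, put
$$
(Du)(\ell)=\frac1{\rho-1}\Bigl(\sum_{x\in\ell}u(x)-\frac1\rho\sum_xu(x)\Bigr).
$$
Then $\sum_{\ell\ni x}(Du)(\ell)=u(x)$ and $\|Du\|=O(\|u\|/R)$. For $v\in\EE$, put $u_{i,r}(x)=v_{x,i,r}-R^{-1}\sum_{r'}v_{x,i,r'}$ and
$$
(Bv)(\ell,\rr)=R^{-d}v_\ell+R^{1-d}\sum_{i=1}^d(Du_{i,r_i})(\ell).
$$
From $\sum_ru_{i,r}=0$ and \eqref{E: consistent} we get $ABv=v$. Moreover $\|Bv\|=O(R^{-d}\|v\|)$.

Let $T$ be the operator which sets a function to zero on the inadmissible pairs. Then $ATB$ maps $\EE$ to itself. The sum defining an active coordinate involves only $O(R^{d-1})$ inadmissible pairs. For $v_\ell$ this holds because $\ell$ meets $O(1)$ of the sets $U_{j,r}$ and the $G_{ij}$ have bounded degree. For $v_{x,i,r}$, only $O(1)$ lines through $x$ lie outside $\OO$ or meet $U_{i,r}$, and each other line through $x$ contributes $O(R^{d-2})$ inadmissible pairs. Hence $\|v-ATBv\|=O(\|v\|/R)$. For large $w$, it follows that $ATB$ has an inverse on $\EE$ of norm at most $2$.

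Let $\mu_0$ equal $R^{-d}$ on the admissible pairs and $0$ elsewhere. The same count, together with $\rho/R=1/H+O(1/R)$, gives $\|v^*-A\mu_0\|=O(1/R)$. So
$$
\mu_1=\mu_0+TB(ATB)^{-1}(v^*-A\mu_0)
$$
satisfies \eqref{E: line} and \eqref{E: point}, and equals $(1+O(1/R))R^{-d}$ on every admissible pair. The space $W$ has $[w]\rho/(q+1)<\frac q{q+1}R^2/H^2$ lines. Thus, for large $w$, the function $\mu_1$ is positive on the admissible pairs and satisfies \eqref{E: cell} strictly.

\underline{Step 2:} A solution of \eqref{E: line} and \eqref{E: point} over $\Z[1/q]$, with arbitrary signs.\\
Give weight $1$ to one admissible pair on each $\ell\in\OO$, so that \eqref{E: line} holds. We correct \eqref{E: point} for one index $i$ at a time. Let $\Gamma$ be the bipartite graph in which a point $x$ and a palette $r$ are adjacent when $x\notin U_{i,r}$. The error in \eqref{E: point} is a function $\delta$ on the edges of $\Gamma$. Its sum at each point is $0$ by (c). Its sum at each palette lies in $(q+1)\Z[1/q]$, by (b) and because $w$ is even.

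Let $r\neq r'$ and $U=U_{i,r}\cup U_{i,r'}$. If $\ell\in\OO$ misses $U$, then a greedy choice gives two admissible pairs on $\ell$ which have $r_i=r$ and $r_i=r'$ and otherwise agree. Moving weight between them adds any desired multiple of $\one_\ell\otimes(\one_r-\one_{r'})$ to $\delta$. It affects neither \eqref{E: line} nor the equations for the other indices. With such moves we first make the sum of $\delta$ at every palette zero. Then $\delta$ is a $\Z[1/q]$-combination of cycles of $\Gamma$, taken with alternating signs. Any three points have a common neighbor in $\Gamma$, so a closed walk of length at least $6$ can be shortened by subtracting two closed walks of length $4$. Hence $\delta$ is a combination of $4$-cycles $(\one_x-\one_{x'})\otimes(\one_r-\one_{r'})$.

It remains to obtain such a $4$-cycle from our moves. Here $x,x'\notin U$. Choose a plane through the line $xx'$ which contains no point of $U$ off $xx'$, and in which every other line through $x$ or $x'$ belongs to $\OO$. At most $4\Delta$ planes fail these conditions. In this plane, the sum of the $q$ other lines through $x$ minus the sum of the $q$ other lines through $x'$ is $q(\one_x-\one_{x'})$. As $q$ is invertible in $\Z[1/q]$, the error can be removed.

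\underline{Step 3:} Approximation.\\
Consider \eqref{E: line} and \eqref{E: point} as a linear system on the admissible pairs. The homogeneous system has a basis of integer solutions. By Step 2, the solutions over $\Z[1/q]$ are therefore dense among the real solutions. Any one of them which is close enough to $\mu_1$ has all the required properties.
\end{proof}

\subsection{From weights to colorings}

\begin{proof}[Proof of Proposition \ref{P: completion}]
Take $\mu$ from Lemma \ref{L: weights}, and choose $k>6$ such that $Q^k\mu$ is integral. For given $w$ there are finitely many choices of $\OO$, $U_{i,r}$ and $G_{ij}$, so $k$ can be bounded in terms of $w$. For each $\ell\in\OO$ choose a map $h\mapsto\rr(\ell,h)$ from $F^k$ to $\CC^d$ which takes each value $\rr$ exactly $Q^k\mu(\ell,\rr)$ times.

If $x\notin U_{i,r}$, then by \eqref{E: point} there are $Q^{k-3}$ pairs $(\ell,h)$ with $x\in\ell$ and $r_i(\ell,h)=r$. Give them distinct labels $\alpha_{x,i}(\ell,h)\in F^{k-3}$. For $i<j$, by \eqref{E: cell}, at most $Q^{k-6}$ pairs $(\ell,h)$ have given values of $r_i$ and $r_j$. Give them distinct labels $\alpha_{ij}(\ell,h)\in F^{k-6}$.

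Write $L=F^\nu$ and $P=F^{\nu-3}$ with $\nu$ large. In $L$, set aside disjoint blocks of $k-3$ coordinates, one for each pair $(x,i)$, and denote these blocks of a vector $y$ by $y^{x,i}$. In $P$, set aside disjoint blocks $p^x$ of $k-3$ coordinates, one for each point $x$ of $W$, and further disjoint blocks $p^1,\dots,p^d$ of $k-6$ coordinates. Represent each point of $W$ by a fixed vector. For a lift $\varphi\in L^2$ of $\ell$ and $x\in\ell$, let $\langle x+\varphi(x)\rangle$ be its point over $x$. The vector $\varphi(x)\in L$ depends $F$-linearly on $\varphi$.

We claim that for each $\ell\in\OO$ there are $F$-linear maps $h:L^2\to F^k$ and $p_1,\dots,p_d:L^2\to P$ with
\begin{equation}\label{E: blocks}
p_i(\varphi)^x=\varphi(x)^{x,i}\quad(x\in\ell),\qquad p_i(\varphi)^j=p_j(\varphi)^i\quad(i<j),
\end{equation}
such that the maps
\begin{equation}\label{E: injective}
\varphi\mapsto(h(\varphi),\varphi(x),p_i(\varphi))\quad(x\in\ell),\qquad
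\varphi\mapsto(h(\varphi),p_i(\varphi),p_j(\varphi))\quad(i<j)
\end{equation}
are all injective. Treat the coefficients left free by \eqref{E: blocks} as indeterminates. After one copy of the repeated block is deleted, each map in \eqref{E: injective} consists of $2\nu$ linear forms in $2\nu$ variables. Each form either is a coordinate of some $\varphi(x')$ with $x'\in\ell$, or has indeterminate coefficients of its own. The forms of the first kind are linearly independent, since each coordinate position of $L$ occurs in at most two of them, and then for different points $x'$. So the determinant is a nonzero polynomial of degree at most one in each indeterminate. There are $(q+1)d+\binom d2<Q$ such determinants, so their product does not vanish identically on $F$. This proves the claim.

For a lift $\varphi$ of $\ell$, write $h=h(\varphi)$ and define
$$
c_i(\varphi)=\bigl(r_i(\ell,h),\ p_i(\varphi)+o_i(\ell,h)\bigr).
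$$
Here the offset $o_i(\ell,h)\in P$ has $\alpha_{x,i}(\ell,h)$ in block $x$ for $x\in\ell$, has $\alpha_{ij}(\ell,h)$ in block $j$ for $j>i$, and is zero elsewhere.

Suppose that a lift through $\langle x+y\rangle$ has $c_i=(r,p)$. Then $x\notin U_{i,r}$ by admissibility, and $\alpha_{x,i}(\ell,h)=p^x-y^{x,i}$ by \eqref{E: blocks}. This label and $r$ determine $(\ell,h)$, hence the offset, and hence $\varphi$ by \eqref{E: injective}. So the lifts through $\langle x+y\rangle$ have distinct colors. By (c), they are as many as the colors $(r,p)$ with $x\notin U_{i,r}$. This proves (i).

Similarly, if $c_i=(r,p)$ and $c_j=(r',p')$ with $i<j$, then $(r,r')\notin G_{ij}$ and $\alpha_{ij}(\ell,h)=p^j-(p')^i$. This determines $(\ell,h)$ and then $\varphi$, which proves (ii).
\end{proof}

\section{The construction}\label{S: construction}

We now prove Theorem \ref{T: extension}. Let $L$ have dimension $N$, a multiple of $e$, and let $\Lambda_1,\dots,\Lambda_d$ be parallelisms of $L$. If they have a collision, renumber them so that it involves the index $1$, and let $m_0$ be one of its lines. Otherwise let $m_0$ be any line of $L$. Make $L$ into an $F$-space in such a way that $m_0$ is an $\F_{q^2}$-subspace.

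The $i$-th parallelism of $V=W\oplus L$ will have $[N-1]$ \emph{old colors}, one for each spread of $\Lambda_i$, and $[w]q^{N-1}$ \emph{new colors}, the elements of $\CC\times P$. In this section, \emph{bounded} means bounded independently of $w$ and $N$.

\subsection{Tangents and bundles}

Let $\cS$ be the spread of $L$ formed by its one-dimensional $\F_{q^2}$-subspaces. For $m\in\cS$ choose $u_m\in m\setminus\{0\}$ and put $Z_m=Fu_m$. Split $\cS$ into $Q^2$ parts $\cS_k$ whose sizes differ by at most one. Choose vectors $\gamma_m\in L$ such that
\begin{equation}\label{E: gamma}
\text{for each $k$, the cosets $\gamma_m+Z_m$ with $m\in\cS_k$ are pairwise disjoint.}
\end{equation}
A greedy choice works: at each stage there are fewer than $|L|/Q^2$ earlier cosets, and each rules out at most $Q^2$ vectors.

By Lemma \ref{L: families}, there are families $\FF_{i,k}$ in $W$, for $1\leq i\leq d$ and $1\leq k\leq Q^2$, no two of which share a line. We call their lines \emph{special}, and we let $\OO$ be the set of all other lines of $W$. For $\ell\in\FF_{i,k}$ and $m\in\cS_k$, define a layer over $\ell$ by
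$$
E(\ell,m)=\{(a,b)\in L^2:\ b-\omega a=\eta^i\gamma_m\}.
$$
For fixed $\ell$, these layers have no lifts in common. The cosets of $\F_q(u_m,\omega u_m)$ contained in $E(\ell,m)$ are called \emph{$i$-bundles at $m$}. The bundle containing $(a,b)$ consists of $q$ lifts, and together with $m$ they form a regulus. The opposite regulus consists of the tangents
$$
\langle sg+tg'+sa+tb,\ (s+t\omega)u_m\rangle,\qquad(s:t)\in\PG(1,q),
$$
where $(g,g')$ is the basis of $\ell$. We call them the \emph{tangents of the bundle}. They partition the set of points covered by $m$ and the bundle.

\begin{lem}\label{L: tangents}
For each $i$, every tangent is a tangent of exactly one $i$-bundle.
\end{lem}

\begin{proof}
The point in which the tangent meets $L$ determines $m$, hence $k$, and it determines $(s:t)$. By the definition of a family, the point $x$ of $W$ under the tangent then determines $\ell\in\FF_{i,k}$. The layer $E(\ell,m)$ covers each point over $x$ once, and its $q$ lifts which meet the tangent form a bundle.
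\end{proof}

Fix $i$. For each of the $(q+1)Q^2$ spreads $\Sigma$ of the families $\FF_{i,k}$, and each $m$ in the corresponding $\cS_k$, put $E(\Sigma,m)=\bigcup_{\ell\in\Sigma}E(\ell,m)$. This gives $[N]$ sets, each of which partitions the points outside $L$. If $i=1$, reserve one set $E(\Sigma_0,m_0)$, and fix a line $\ell_0\in\Sigma_0$.

From the unreserved sets we select $H/q$ disjoint \emph{groups}, each consisting of $|P|$ sets with the same $\Sigma$. The pigeonhole principle allows this, since at least $q^{N-2}\geq(q+1)Q^2|P|$ unreserved sets are left before each selection. Exactly $[N]-q^{N-1}=[N-1]$ sets lie in no group. Assign the old colors to them bijectively, giving $E(\Sigma_0,m_0)$ the color of $m_0$ when $i=1$.

\subsection{Distributing the palettes}

A \emph{slot} is a set of size $|P|$ which has a \emph{type} $j\in\{1,\dots,d\}$ and lies over a special line. There are three kinds.

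For each special line $\ell$ and each $j$, split a copy of $L$ into $H$ sets of size $|P|$. These are slots of type $j$ over $\ell$. They are \emph{host slots} if $\ell$ lies in some $\FF_{j,k}$, and \emph{guest slots} otherwise. In addition, each group chosen for the index $j$, with spread $\Sigma$, gives an \emph{extra slot} of type $j$ over each $\ell\in\Sigma$. Its elements are the layers $E(\ell,m)$ for which $E(\Sigma,m)$ is in the group.

Two distinct slots are \emph{adjacent} if their lines meet or coincide. The resulting graph has bounded degree.

\begin{lem}\label{L: palettes}
For large $w$, each slot can be given a palette so that the following hold.
\begin{enumerate}[(1)]
\item For all $j$ and $k$, each palette is given to exactly $q$ host slots over the lines of $\FF_{j,k}$.
\item Guest slots of the same type, over lines of the same spread of a family, have distinct palettes.
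\item Slots of the same type at distance one or two have distinct palettes.
\item For $i\neq j$, a pair of adjacent slots of types $i$ and $j$ is determined by its ordered pair of palettes.
\item No guest slot has the palette of a host slot whose line meets or equals $\ell_0$.
\end{enumerate}
Moreover, each palette is given to a bounded number of slots.
\end{lem}

\begin{proof}
We divide the slots into a bounded number of batches, each of a single type. The $qR$ host slots over one family are split into $q$ batches of size $R$. The $qR/(q+1)$ guest slots of one type over one spread form a batch. So do the $[w]/(q+1)$ extra slots coming from one group. We map the batches injectively to $\CC$, one after another, beginning with the host slots. This gives (1), (2) and the last assertion. For a batch of guest slots we leave out the boundedly many palettes excluded by (5), and more palettes than slots remain.

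Say that a slot $S$ of the current batch \emph{clashes} with an earlier slot $S'$ of the same type if they are at distance at most two, or if $S$ and $S'$ have neighbors in earlier batches with equal palettes. In that case we forbid the palette of $S'$ for $S$. Each slot has boundedly many forbidden palettes, and each palette is forbidden for boundedly many slots. Since $R$ is large, Hall's theorem gives an injection which avoids the forbidden choices. This ensures (3).

Suppose that two different pairs $(S,T)$ and $(S',T')$ violate (4). By (3), we have $S\neq S'$ and $T\neq T'$. The four slots then lie in four different batches, and by symmetry we may assume that $S$ was treated last. But then $S$ clashed with $S'$, a contradiction.
\end{proof}

If a slot has palette $r$, identify its elements with the colors in $\{r\}\times P$ in any way. Every layer in an extra slot now has a new color. For each special line $\ell$ and each $j$, the host or guest slots of type $j$ over $\ell$ give a map $\beta_{j,\ell}:L\to\CC\times P$, which is injective by (3).

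\begin{lem}\label{L: indices}
There are maps $\iota_{j,\ell}:L^2\to L$, for all special lines $\ell$ and all $j$, with the following properties.
\begin{enumerate}[(1)]
\item The fibers of $\iota_{j,\ell}$ are layers over $\ell$, and $(\iota_{i,\ell},\iota_{j,\ell})$ is bijective for $i\neq j$.
\item Let $\ell\in\FF_{i,k}$. Then $\iota_{j,\ell}(a,b)=b-\theta_ja$ for $j\neq i$, and $\iota_{i,\ell}(a,b)\equiv b-\theta_ia\pmod{Z_m}$ for $(a,b)\in E(\ell,m)$.
\item For all $i$ and $m$, the color $\beta_{i,\ell}\circ\iota_{i,\ell}$ is constant on each $i$-bundle at $m$, and each new color occurs on exactly one such bundle.
\end{enumerate}
\end{lem}

\begin{proof}
Begin with $\iota_{j,\ell}(a,b)=b-\theta_ja$, which satisfies (1) and (2). Fix $i$, $k$ and $m\in\cS_k$. For $\ell\in\FF_{i,k}$, call a coset of $Z_m\times Z_m$ in $L^2$ a \emph{box} if it meets $E(\ell,m)$. Each box contains $Q/q$ bundles, and $\iota_{i,\ell}$ maps it onto a coset $C$ of $Z_m$. Since $\iota_{i,\ell}$ is a bijection from $E(\ell,m)$ to $L$, the cosets $C$ belonging to the boxes over $\ell$ partition $L$.

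Join each bundle in a box to the $Q$ colors in $\beta_{i,\ell}(C)$. By Lemma \ref{L: palettes}(1), each new color is joined to the bundles of exactly $q$ boxes. So we have a $Q$-regular bipartite graph between the $i$-bundles at $m$ and the new colors. Choose a perfect matching in it.

Transfer the map $M$ of Lemma \ref{L: switch} to $Z_m$ by identifying $1$ with $u_m$. In each box, pick $(a_0,b_0)\in E(\ell,m)$ and redefine
$$
\iota_{i,\ell}(a_0+a,b_0+b)=\pi(b-Ma)\qquad(a,b\in Z_m),
$$
where $\pi:Z_m\to C$ is a bijection. As $\ker(M-\omega)=\F_qu_m$, the value $b-Ma$ is constant on each bundle in the box and differs on different bundles. So we can choose $\pi$ to give every bundle its matched color.

Within the box, each fiber of $\iota_{i,\ell}$ still consists of $Q$ disjoint lifts and covers the same points as before, because $M$ has no eigenvalue in $\F_q$. The map $(\iota_{i,\ell},\iota_{j,\ell})$ is still injective on the box and has the same image, because $M-\theta_j$ is invertible. Thus (1) and (2) persist. Finally, every box for $m$ satisfies $b-\omega a\in\eta^i(\gamma_m+Z_m)$. By \eqref{E: gamma}, boxes for different $m$ are disjoint, so all these changes can be made together.
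\end{proof}

\subsection{The parallelisms}

Let $U_{i,r}$ be the union of the lines under the slots of type $i$ with palette $r$. These lines are pairwise disjoint by Lemma \ref{L: palettes}(3). Let $G_{ij}$ be the set of pairs of palettes of adjacent slots of types $i$ and $j$. Then conditions (a) and (b) of Proposition \ref{P: completion} hold with a bounded $\Delta$. Suppose that $x$ is on $\sigma$ special lines. These carry $H\sigma+H/q$ slots of type $i$, all with different palettes. So $R-H\sigma-H/q=H(\rho-\sigma)$ palettes $r$ satisfy $x\notin U_{i,r}$, which is (c).

We can therefore define a coloring $c_i$ of all lines of $V$ as follows.
\begin{enumerate}
\item A line of $L$ has its old color from $\Lambda_i$.
\item A lift of a line of $\OO$ has the color given by Proposition \ref{P: completion}.
\item For $\ell\in\Sigma\subseteq\FF_{i,k}$ and $m\in\cS_k$, a lift in $E(\ell,m)$ has the new color of that layer if the layer is in an extra slot, and the old color of $E(\Sigma,m)$ otherwise.
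\item Any other lift $\varphi$ of a special line $\ell$ has the color $\beta_{i,\ell}(\iota_{i,\ell}(\varphi))$.
\item A tangent has the color which $\beta_{i,\ell}\circ\iota_{i,\ell}$ takes on its $i$-bundle (Lemma \ref{L: tangents}).
\end{enumerate}

\begin{lem}\label{L: spreads}
The color classes of $c_i$ are spreads of $V$.
\end{lem}

\begin{proof}
The class of an old color consists of a spread of $L$ and a set $E(\Sigma,m)$. Now take a new color $(r,p)$. Each slot of type $i$ with palette $r$ supplies one layer for this color. It is a fiber of $\iota_{i,\ell}$ for a host or guest slot, and a layer $E(\ell,m)$ for an extra slot. These layers partition the points over $U_{i,r}$, and rule 2 covers the other points outside $L$ once. By Lemma \ref{L: indices}(3), the layers from host slots contain exactly one $i$-bundle at each $m\in\cS$. The color class is obtained by replacing each of these bundles by its tangents, and this covers each $m\in\cS$ in addition.
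\end{proof}

\begin{lem}\label{L: collisions}
If two distinct lines have the same colors under $c_i$ and $c_j$, where $i\neq j$, then both lie in $L$.
\end{lem}

\begin{proof}
Since the families share no line, a line not in $L$ has an old color in at most one of the colorings. We show that such a line is determined by its two colors.

\underline{Case 1:} One color is old, say $c_i$.\\
This color determines a set $E(\Sigma,m)$ containing the line. The color $c_j$ comes from a guest slot over some $\ell\in\Sigma$, and its palette determines $\ell$ by Lemma \ref{L: palettes}(2). It remains to note that $b-\theta_ja$ is injective on $E(\ell,m)$.

Now let both colors be new, with $i<j$. For a lift of a special line and for a tangent, the two colors come from adjacent slots. So if the pair of palettes is not in $G_{ij}$, then the line is a lift of a line of $\OO$, and Proposition \ref{P: completion}(ii) applies. If the pair is in $G_{ij}$, then the line is not such a lift, and Lemma \ref{L: palettes}(4) determines the two slots.

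\underline{Case 2:} The two slots lie over the same line $\ell$.\\
The line is a lift of $\ell$, because the colors of a tangent come from different families. If neither slot is extra, apply Lemma \ref{L: indices}(1). Otherwise one color determines a layer $E(\ell,m)$, and the other color is injective on it as in Case 1.

\underline{Case 3:} The two slots lie over different lines.\\
The line is a tangent over the point $\langle x\rangle=\ell\cap\ell'$, where $\ell\in\FF_{i,k}$ and $\ell'\in\FF_{j,k}$ are known. Write $x=sg+tg'$ in the basis of $\ell$. Suppose that the tangent contains $\langle x+y\rangle$ and meets $m\in\cS_k$. Its $i$-bundle contains a lift $(a,b)$ with $sa+tb=y$ and $b-\omega a=\eta^i\gamma_m$. By Lemma \ref{L: indices}(2), we have $\beta_{i,\ell}^{-1}(c_i)\equiv b-\theta_ia$ modulo $Z_m$. Eliminating $a$ and $b$ gives
$$
\frac{s+t\omega}{\omega-\theta_i}\,\beta_{i,\ell}^{-1}(c_i)\equiv y+\frac{s+t\theta_i}{\omega-\theta_i}\,\eta^i\gamma_m\pmod{Z_m}.
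$$
Subtract the corresponding congruence for $j$ and $\ell'$. We find that the two colors determine a vector in $(\kappa\eta^i-\kappa'\eta^j)\gamma_m+Z_m$, where $\kappa,\kappa'\in K^*$ do not depend on $m$ or $y$. The coefficient is nonzero, since $\eta$ has degree greater than $d$ over $K$. By \eqref{E: gamma}, this determines $m$, and hence the point $\langle(s+t\omega)u_m\rangle$ of the tangent. By Lemma \ref{L: spreads}, only one line through this point has the color $c_i$.
\end{proof}

So the extension creates no collisions. One more exchange removes a collision.

\begin{proof}[Proof of Theorem \ref{T: extension}]
Let $c^\circ$ be the old color $c_1(m_0)$, and choose a $1$-bundle $\mathcal B\subseteq E(\ell_0,m_0)$. Under $c_1$, the lines of $\mathcal B\cup\{m_0\}$ have the color $c^\circ$, and the tangents of $\mathcal B$ have a common new color $c$. Exchange these two colors on these lines. The two reguli cover the same points, so $c_1$ still defines a parallelism. Let $j\neq1$. We check that no recolored line shares its pair $(c_1,c_j)$ with another line.

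The lifts in $\mathcal B$ are now colored according to rule 4. The argument in Case 2 of Lemma \ref{L: collisions} therefore applies to them.

The line $m_0$ now has $c_1=c$ and an old color $c_j$. Any other line with a new color $c_1$ and an old color $c_j$ is a lift of a line of some $\FF_{j,k}$, so its color $c_1$ comes from a guest slot. But $c$ comes from a host slot over $\ell_0$, and Lemma \ref{L: palettes}(5) shows that these colors differ.

The tangents of $\mathcal B$ now have $c_1=c^\circ$. Their colors $c_j$ are distinct by Lemma \ref{L: collisions}, and they come from host slots over lines meeting $\ell_0$. Any other line with $c_1=c^\circ$ has a color $c_j$ which is old or comes from a guest slot. Again Lemma \ref{L: palettes}(5) applies.

Hence every collision of the resulting parallelisms is a collision of $\Lambda_1,\dots,\Lambda_d$, and the one used to choose $m_0$ has disappeared.
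\end{proof}

\noindent\textbf{Theorem \ref{T: main}.} \emph{For every prime power $q$ and every integer $d\geq2$ there is an $n_0$ such that $\PG(n,q)$ has $d$ mutually orthogonal parallelisms for all odd $n\geq n_0$.}

\begin{proof}
Let $w_1\geq w_0$ be a multiple of $e$. Choose a power of two $N\geq e$ so large that Theorem \ref{T: extension} applies to all multiples of $e$ from $N$ onwards and to all even $w$ with $w_1\leq w<2w_1$. By \cite{Beutelspacher}, the space $\PG(N-1,q)$ has a parallelism; for $q=2$ one may take $\Pi_f$ with $f(x)=x^3$. Take $d$ copies of it, and let $z$ be their number of collisions.

Applying Theorem \ref{T: extension} repeatedly with $w=w_1$, we obtain $d$ mutually orthogonal parallelisms in dimension $N+tw_1$ for every $t\geq z$. One further application gives dimension $N+tw_1+w$ for every even $w$ with $w_1\leq w<2w_1$. Every sufficiently large even number $n+1$ has this form.
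\end{proof}

\section{Concluding Remarks}

Our proof removes collisions one line at a time, so the threshold $n_0$ is very large, and we have not estimated it. Small dimensions are not settled here. In particular, we do not know whether $\PG(n,2)$ has an orthogonal pair for every odd $n\geq5$. By Theorems \ref{T: binary} and \ref{T: main}, there are at most finitely many exceptions, and all of them are divisible by $3$. For such $n$ the function $x^9$ is not crooked, and it would be interesting to find another pair of crooked functions to which the argument of Section \ref{S: binary} applies.

Theorem \ref{T: main} says that, for fixed $q$, the largest number of mutually orthogonal parallelisms of $\PG(n,q)$ tends to infinity with odd $n$. We leave open whether it grows exponentially in $n$.

\end{document}
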